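# Exact null-controllability from cones for the Kolmogorov and hypoelliptic Ornstein-Uhlenbeck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient geometric condition for the exact null-controllability of the Kolmogorov equation from conical control supports. A finite union of sectors with no vertical side controls the equation in some time if and only if it is a neighbourhood of both the position axis and the velocity axis. In particular, an arbitrarily thin conical cross is enough. The condition on the position axis is integral thickness. The one on the velocity axis comes from a backward uniqueness theorem, which we prove for all hypoelliptic Ornstein-Uhlenbeck equations in any dimension. It implies that the two model cones of Beauchard, Egidi and Pravda-Starov never give exact null-controllability. For diffusions of rank one, we also characterize the cones from which compactly supported data can be steered to zero.

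## 1. Introduction

We study the control system
$$
\partial_tf+Pf=h\mathbb 1_\omega\ \text{ on }(0,T)\times\mathbb R^n,\qquad f(0)=f_0\in L^2(\mathbb R^n), \tag{$E_P$}
$$
where $P=QD_x\cdot D_x+Bx\cdot\nabla_x$. The matrices $B,Q$ are real, $Q$ is symmetric positive semidefinite, and the Kalman condition
$$
\operatorname{Ran}Q+B\operatorname{Ran}Q+\dots+B^{n-1}\operatorname{Ran}Q=\mathbb R^n
$$
is assumed throughout. The basic example is the Kolmogorov equation
$$
(\partial_t+v\partial_x-\partial_v^2)f=h\mathbb 1_\omega,\qquad (x,v)\in\mathbb R^2. \tag{$E_K$}
$$

The heat equation is null-controllable from $\omega$ exactly when $\omega$ is thick [EV, WWZZ]. Thick sets also control $(E_P)$, by a result of Alphonse and Bernier [AB] which followed [LM, BP]. Beauchard, Egidi and Pravda-Starov [BEP] proved that null-controllability in time $T$ implies the weaker *integral thickness condition*
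$$
\exists r,\gamma>0,\ \forall x\in\mathbb R^n,\qquad \int_0^T\operatorname{Leb}\big((e^{tB}\omega)\cap B(x,r)\big)\,dt\ge\gamma. \tag{1.1}
$$
Alphonse and Martin [AM] then showed that (1.1) characterizes approximate null-controllability with uniform cost. They observed that no necessary and sufficient condition for *exact* null-controllability was known in the hypoelliptic setting, even on examples. The test cases of [BEP, AM] are cones, for which (1.1) holds after a minimal time, and exact null-controllability from them was left open.

Recently, Wang and Zhang [WZ] showed that integral thickness is not sufficient for the heat equation with a moving support. Their positive result on $\mathbb R^n$, like that of [BEP] for $(E_P)$, requires thick slices on a set of times of positive measure. For Grushin equations and product sets, see [HWY].

We obtain such a condition for $(E_K)$ among cones in general position: **the support must surround the position axis and the velocity axis, and nothing else is needed.** To our knowledge, this gives the first non-thick fixed sets from which an equation $(E_P)$ is exactly null-controllable on $L^2(\mathbb R^n)$. These sets may have arbitrarily small density, and their holes grow linearly with the distance to the origin. The necessity of the velocity axis is a general fact: in every dimension and for every drift, the support has to meet the directions of diffusion.

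**Notations.** We set $D_x=-i\nabla_x$. For a symmetric matrix $M$ and $y\in\mathbb C^n$, we write $M[y]=My\cdot y$, without conjugation. The orthogonal projection onto $\operatorname{Ker}Q$ is denoted by $\Pi$. The letters $c,C$ stand for positive constants which may change from line to line.

## 2. Statement of the main results

A datum $f_0$ is *null-controllable in time $T$* if there is $h\in L^2((0,T)\times\mathbb R^n)$ such that the mild solution of $(E_P)$ satisfies $f(T)=0$. The equation is *null-controllable in time $T$* if every datum is. Control supports are measurable, and axes do not contain the origin.

### 2.1. The Kolmogorov equation

We call the position axis horizontal and the velocity axis vertical.

**Theorem 2.1.** *Let $\omega\subset\mathbb R^2$ be a finite union of closed sectors with vertex at the origin, whose boundary contains no vertical half-axis. The following are equivalent:*

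1. *$(E_K)$ is null-controllable from $\omega$ in some time.*
2. *The interior of $\omega$ contains both coordinate axes.*
3. *Condition (1.1) holds for some $T$, and $\omega$ contains the vertical axis.*

The sufficient part is the following statement.

**Theorem 2.2.** *For every $\varepsilon\in(0,1)$ there is $T_\varepsilon>0$ such that $(E_K)$ is null-controllable in any time $T\ge T_\varepsilon$ from every set containing the cross*
$$
\{|v|<\varepsilon|x|\}\cup\{|x|<\varepsilon|v|\}.
$$

### 2.2. General hypoelliptic Ornstein-Uhlenbeck equations

For a unit vector $e\in\operatorname{Ran}Q$ and $\varepsilon>0$, set
$$
\Gamma_\varepsilon(e)=\{x\in\mathbb R^n:\ |\Pi x|<\varepsilon\,e\cdot x\}.
$$
When $Q$ has rank one, this is a circular cone around $\mathbb R_+e$, which is as thin as we like.

**Theorem 2.3.** *Assume that $\omega\cap\Gamma_\varepsilon(e)=\emptyset$. Every datum which is null-controllable for $(E_P)$ in some time vanishes almost everywhere on $\Gamma_{\varepsilon/2}(e)$. In particular, $(E_P)$ is not null-controllable in any time.*

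**Theorem 2.4.** *Assume that $\omega\supset\{|\Pi x|<\varepsilon|x|\}$ for some $\varepsilon>0$. For every $T>0$ there is $K>0$ such that every $f_0\in L^2(\mathbb R^n)$ with $e^{K|x|^2}f_0\in L^1(\mathbb R^n)$ is null-controllable for $(E_P)$ in time $T$.*

In rank one these two results are complementary, and they immediately give a criterion which depends neither on the drift nor on the time.

**Corollary 2.5.** *Let $Q$ have rank one, and let $\omega$ be a cone whose boundary meets the line $\operatorname{Ran}Q$ at most at the origin. The following are equivalent:*

1. *All compactly supported data are null-controllable in some time.*
2. *All compactly supported data are null-controllable in every time.*
3. *$\omega\supset\operatorname{Ran}Q\setminus\{0\}$.*

*Proof of Theorem 2.1.* Theorem 2.2 gives $(2)\Rightarrow(1)$. Theorem 2.3 and the necessity of (1.1) give $(1)\Rightarrow(3)$.

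Assume (3), and suppose that a horizontal half-axis is not interior to $\omega$. Then $\omega$ misses an open sector adjacent to it, say $\{0<v<px\}$, the other three cases being identical. For fixed $r,T$ and large $k$, the sets $e^{-tB}B((k^2,k),r)$, $0\le t\le T$, lie in this sector. This contradicts (1.1). $\square$

### 2.3. Examples

**Example 2.6 (Translation).** For $(E_K)$, the cone $\{|v|<|x|\tan\theta_0\}$, with $0<\theta_0<\pi/2$, gives approximate null-controllability with uniform cost if and only if $T>2/\tan\theta_0$ [AM]. By Theorem 2.3, it never gives exact null-controllability. By Theorem 2.2, adding any double cone around the vertical axis restores exact null-controllability in large time.

**Example 2.7 (Rotation).** For $P=-\partial_v^2+v\partial_x-x\partial_v$, the cone $\{(x,\alpha x):0<\alpha<\tan\theta_0\}$, with $0<\theta_0<\pi/4$, gives approximate null-controllability with uniform cost if and only if $T>\pi-\theta_0$ [AM]. Again, Theorem 2.3 rules out exact null-controllability in every time.

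**Remark 2.8.** We do not compute the minimal time in Theorem 2.1, we do not settle all cones with a vertical side, and we do not characterize arbitrary measurable supports. Theorem 2.2 is proved only for the drift of $(E_K)$.

### 2.4. Heuristics

Theorem 2.3 is a backward uniqueness theorem. For the heat equation such results are known in half-spaces [MZ, SS, ESS] and in wide cones [LS, R], and they fail in narrow cones by an example of Escauriaza (see [LS]). A degenerate diffusion behaves differently: over a short time, a narrow cone around a direction of rank-one diffusion looks like a half-space. We use a Fourier transform and complex analysis, in the spirit of [SS], to carry Gaussian decay one short step backward in time. The method returns the same decay rate as it receives, so it can be iterated.

Theorem 2.2 is more delicate. A particle subject to a force can stay forever in an oblique sector $\{px<v<qx\}$, and we must show that no solution of the adjoint equation can hide there. There are three stages.

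First, a telescoping argument of the type used in [Mi, AEWZ] bounds such a solution by $e^{K|(x,v)|^2}$ times its observation. Next, we remove its high frequencies in time, an idea borrowed from Tataru [T]. At a much larger distance, what remains is nearly stationary. Finally, in the variable $w=\frac23v^{3/2}$, the stationary equation is a one-dimensional heat equation with $-x$ as time. Its eikonal equation has a complex solution of degree two in $(x,v)$ whose real part is positive in the open quadrant and zero on its boundary. This suggests that the quadrant is critical and that every oblique sector is subcritical. A perturbation of this solution is our Carleman weight.

## 3. The adjoint equation

### 3.1. Short-time scaling

We use the dilations of Lanconelli and Polidoro [LP]. Let $V_j=\sum_{i\le j}B^i\operatorname{Ran}Q$, $H_0=V_0$ and $H_j=V_j\cap V_{j-1}^\perp$. Let $\Lambda_\delta$ be the multiplication by $\delta^j$ on each $H_j$, and set $B_\delta=\delta\Lambda_\delta^{-1}B\Lambda_\delta$.

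Since $BH_j\subset V_{j+1}$, the matrix $B_\delta$ is a polynomial in $\delta$. Its value $B_0$ maps $H_j$ onto $H_{j+1}$. Hence $(B_\delta,Q)$ satisfies the Kalman condition for all $\delta\in[0,1]$, and $B_0^T=0$ on $\operatorname{Ran}Q$. As $\Lambda_\delta^{-1}Q\Lambda_\delta^{-1}=Q$, we have for $0<\delta\le1$
$$
\Sigma_\delta:=\int_0^\delta e^{sB}Qe^{sB^T}ds=\delta\,\Lambda_\delta\widetilde\Sigma_\delta\Lambda_\delta,\qquad cI\le\widetilde\Sigma_\delta:=\int_0^1e^{sB_\delta}Qe^{sB_\delta^T}ds\le CI. \tag{3.1}
$$
In particular,
$$
\|\Pi\Sigma_\delta\Pi\|\le C\delta^3,\qquad \Sigma_\delta^{-1}[e^{\delta B}\eta]\le C|\eta|^2/\delta\quad(\eta\in\operatorname{Ran}Q). \tag{3.2}
$$

### 3.2. Duality and interior estimates

Up to a factor $e^{t\operatorname{Tr}B}$, the adjoint equation is
$$
\mathcal Lg:=\partial_tg+QD_x\cdot D_xg-Bx\cdot\nabla_xg=0.
$$
By a *solution* we mean a real solution with initial datum in $L^2$. It satisfies
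$$
g(t+s,x)=\int E_s(y-e^{sB}x)\,g(t,y)\,dy,\qquad E_s(y)=\frac{e^{-\Sigma_s^{-1}[y]/4}}{\sqrt{\det(4\pi\Sigma_s)}}. \tag{3.3}
$$
By the usual duality, $f_0$ is null-controllable in time $T$ as soon as all solutions satisfy
$$
\Big|\int f_0\,g(T)\,dx\Big|\le C\|g\|_{L^2((0,T)\times\omega)}.
$$

**Lemma 3.1.** *Let $r>0$ and $Z=\{(t-s,e^{sB}x+y):0\le s\le r,\ |y|\le r\}$. If $g$ is smooth on $Z$, then*
$$
|g(t,x)|\le C_r\big(\|g\|_{L^2(Z)}+\|\mathcal Lg\|_{L^\infty(Z)}\big),
$$
*with $C_r$ independent of $(t,x)$. If $\mathcal Lg=0$, the same bound holds for $|\nabla_xg(t,x)|$.*

*Proof.* The substitution $(s,y)\mapsto(t+s,e^{-sB}x+y)$ preserves $\mathcal L$, so we may assume $(t,x)=(0,0)$. Apply Duhamel's formula to $\chi g$, where $\chi$ is a cutoff equal to one near $(0,0)$. The commutator $[\mathcal L,\chi]$ is supported away from the pole of the kernel. An integration by parts therefore bounds its contribution, and the gradient of that contribution, by $C_r\|g\|_{L^2(Z)}$. The contribution of $\chi\mathcal Lg$ is bounded using $\int E_s=1$. $\square$

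## 4. Necessary condition: backward uniqueness in a cone

We fix a unit vector $e$ and write $y=(y',w)$, with $w=e\cdot y$.

**Lemma 4.1.** *Let $c_0\in(0,1)$ and $K>0$. There is $L\ge3$ with the following property. Let $\lambda\ge L$, and let $(A_s)_{|s|\le1}$ be a continuous family of positive semidefinite matrices with*
$$
\|A_s\|\le1/c_0,\qquad A_s[e]\ge c_0,\qquad \int_{-\tau}^0A_s\,ds\ge c_0\tau^{2n}I\quad(0<\tau\le1). \tag{4.1}
$$
*Let $u$ be a mild solution of $\partial_su+\lambda^{-1}A_sD_y\cdot D_yu=F$ on $[-1,1]\times\mathbb R^n$ such that*

- *(a) $\sup_s\|u(s)\|_{L^2}+\|F\|_{L^2}\le e^{\lambda/L}$;*
- *(b) $F=0$ on $\{|y|\le L,\ w\ge0\}$;*
- *(c) $|u(1,y)|\le e^{-\lambda w^2/c_0}$ on $\{|y|\le L,\ w\ge2\}$.*

*Then $|u(0,e)|\le e^{-K\lambda}$.*

*Proof.* Consider any sequence of such data with $L\to\infty$. We write $\Phi\preceq\alpha$ when $\limsup\lambda^{-1}\log|\Phi|\le\alpha$, locally uniformly in the parameters on which $\Phi$ depends. It is enough to prove that $u(0,e)\preceq\alpha$ for every real $\alpha$.

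▷ *Step 1: A Laplace transform.* For $0\le s\le1$, set
$$
M_s=\int_0^sA_t\,dt,\quad a_s=M_s[e]\in[c_0s,s/c_0],\quad a=4a_1,\quad\sigma=4/c_0,\quad M=\operatorname{diag}(\sigma I,a).
$$
A positive semidefinite $2\times2$ block matrix is at most twice its block diagonal part. Hence
$$
M_s\le2\operatorname{diag}(sc_0^{-1}I,a_s)\le M/2.
$$
Let $\xi$ stay in a bounded subset of $\mathbb R^{n-1}$. For $z=z_1+iz_2\in\mathbb C$, define the entire function
$$
G(z)=\int u(0,y)\exp\Big(-\lambda\Big[\frac{|y'|^2}{4\sigma}+i\xi\cdot y'+\frac{w^2-2zw}{4a}\Big]\Big)dy.
$$
By (a),
$$
|G(z)|\le Ce^{\lambda/L}e^{\lambda z_1^2/(4a)}. \tag{4.2}
$$
We claim that, for some constant $R_1$,
$$
G\preceq0\quad\text{on }\{z_1\ge R_1,\ |z_2|\le z_1/4\}. \tag{4.3}
$$

Put $Z=(-2i\sigma\xi,z)$ and
$$
\varphi_s(y)=\sqrt{\frac{\det M}{\det(M-M_s)}}\ \exp\Big(\lambda\Big[\frac{z^2}{4a}-\sigma|\xi|^2-\frac14(M-M_s)^{-1}[y-Z]\Big]\Big).
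$$
This Gaussian solves $\partial_s\varphi=\lambda^{-1}A_sD_y\cdot D_y\varphi$, and $G=\int u(0)\varphi_0$. Therefore
$$
G(z)=\int u(1)\varphi_1\,dy-\int_0^1\!\!\int F\varphi_s\,dy\,ds. \tag{4.4}
$$
The bound on $M_s$ and the Cauchy-Schwarz inequality give respectively
$$
\frac14(M-M_s)^{-1}[\operatorname{Im}Z]\le\frac{\sigma^2|\xi|^2}{\sigma-2s/c_0}+\frac{z_2^2}{4(a-2a_s)},\qquad (M-M_s)^{-1}[y-\operatorname{Re}Z]\ge\frac{(w-z_1)^2}{a-a_s}.
$$
It follows that
$$
\lambda^{-1}\log|\varphi_s(y)|\le\frac{4s|\xi|^2}{c_0}+\frac{a_sz_2^2}{a^2}+\frac{z_1^2}{4a}-\frac{(w-z_1)^2}{4(a-a_s)}+\frac C\lambda. \tag{4.5}
$$

For bounded $z$ and large $L$, we have $|\varphi_s(y)|\le e^{-c\lambda|y|^2}$ on $\{|y|\ge L\}$. This region is thus negligible in (4.4). Now let $|y|\le L$ and $|z_2|\le z_1/4$.

On the support of $F$ we have $w\le0$. There, (4.5) is at most
$$
\frac{4s|\xi|^2}{c_0}-\frac{3a_sz_1^2}{16a^2}+\frac C\lambda,
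$$
which is at most $C/\lambda$ when $z_1$ is large, uniformly in $s$.

For the first term of (4.4), note that $1/c_0\ge4/a$ and
$$
\frac{(w-z_1)^2}{3a}+\frac{4w^2}{a}\ge\frac{4z_1^2}{13a}.
$$
When $w\le2$ and $z_1$ is large, the same lower bound holds for $(w-z_1)^2/(3a)$ alone. By (a) and (c), this term is therefore at most
$$
\exp\Big(o(\lambda)+\lambda\Big[\frac{4|\xi|^2}{c_0}+\frac{z_1^2}{a}\Big(\frac1{64}+\frac14-\frac4{13}\Big)\Big]\Big).
$$
The coefficient of $z_1^2$ is negative, and (4.3) follows.

▷ *Step 2: Phragmén-Lindelöf.* We show that $G\preceq0$ on $\{z_1\ge0\}$. Let $m\ge0$ be the least non-negative number such that $G\preceq m$ on the half-disc $\{z_1\ge0,\ |z|\le2R_1\}$. It is finite by (4.2).

By (4.2) and (4.3), $G\preceq m$ on the boundaries of the two sectors
$$
\arctan\tfrac14\le\pm\arg z\le\tfrac\pi2.
$$
Their aperture is less than $\pi/2$, so each carries a harmonic function $H\ge|z|^\gamma$ with $\gamma>2$. Apply the maximum principle to $\lambda^{-1}\log|G|-\eta H$ on a truncated sector, so large that (4.2) controls the outer arc. Passing to the limit along the sequence, and then letting $\eta\to0$, gives $G\preceq m$ in both sectors. Hence $G\preceq m$ on the whole half-plane.

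Since $G\preceq0$ on the imaginary axis, the two-constants theorem in the half-disc of radius $4R_1$ yields $m\le(1-\theta)m$ for some $\theta>0$. Thus $m=0$.

▷ *Step 3: Bounded frequencies.* Fix $\kappa\ge1$ and set
$$
\Theta(y)=\exp\Big(-\lambda\Big[\frac{|y'|^2}{4\sigma}+\frac{w^2}{4a}+\kappa(w-1)^2\Big]\Big).
$$
With $\zeta=2\kappa+i\beta$, we have
$$
e^{-\lambda\kappa(w-1)^2}=\sqrt{\frac{\lambda}{4\pi\kappa}}\int_{\mathbb R}e^{\lambda(\zeta^2/(4\kappa)+\zeta(w-1))}d\beta.
$$
The Fourier transform of $\Theta u(0)$ therefore satisfies
$$
\big|\widehat{\Theta u(0)}(\lambda\xi,\lambda\eta)\big|\le C\sqrt\lambda\int_{\mathbb R}e^{-\lambda(\kappa+\beta^2/(4\kappa))}\big|G(2a(\zeta-i\eta))\big|\,d\beta.
$$
Using Step 2 for bounded $\beta$ and (4.2) for large $\beta$, we get $\widehat{\Theta u(0)}(\lambda\Xi)\preceq-\kappa$, locally uniformly in $\Xi\in\mathbb R^n$.

▷ *Step 4: Inversion.* Write $u(0)=u_1+u_2$, where $u_1$ is the free evolution of $u(-\tau)$ and $u_2$ is the Duhamel integral over $(-\tau,0)$.

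The set $\{|y|\le L-1,\ w\ge1/2\}$ is at distance at least $1/2$ from the support of $F$. By (4.1) and the Gaussian form of the kernel, the supremum of $|u_2|$ on this set is $\preceq-c/\tau$. Fix $\tau$ so that $c/\tau\ge\kappa$. On the complementary set, the $L^2$ norm of $\Theta$ is $\preceq-\kappa/4$. Hence $\|\Theta u_2\|_{L^1}\preceq-\kappa/4$, and by Step 3,
$$
\widehat{\Theta u_1}(\lambda\Xi)\preceq-\kappa/4.
$$
On the other hand, $\widehat\Theta$ and $\widehat{u_1}$ both contain a Gaussian factor. Their convolution obeys
$$
|\widehat{\Theta u_1}(\lambda\Xi)|\le e^{o(\lambda)}e^{-c_1\lambda|\Xi|^2}\qquad(\Xi\in\mathbb R^n),
$$
with $c_1>0$ depending only on $c_0,\kappa,\tau$. Fourier inversion now gives $\Theta(e)u_1(e)\preceq-\kappa/4$. Since $\Theta(e)\ge e^{-\lambda/(16c_0)}$, we conclude that
$$
u(0,e)\preceq\frac1{16c_0}-\frac\kappa4.
$$
As $\kappa$ is arbitrary, the lemma is proved. $\square$

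*Proof of Theorem 2.3.* Let $f$ be a controlled solution with $f(T)=0$. The matrices
$$
A_s=e^{-sB_\delta}Qe^{-sB_\delta^T}
$$
satisfy (4.1) with a fixed $c_0$ for all small $\delta$. Indeed, $A_s[e]\to Q[e]>0$ uniformly as $\delta\to0$, and $\int_{-\tau}^0A_s\,ds=\tau\Lambda_\tau\widetilde\Sigma_{\delta\tau}\Lambda_\tau$.

Let $L$ be given by Lemma 4.1 for $K=16/c_0$. Fix $r>0$ and $N\ge L+2$, and set
$$
\Gamma'=\big\{x:\ e\cdot x\ge r,\ \ |\Pi x|\le\tfrac\varepsilon2\,e\cdot x,\ \ |x|\le N\,e\cdot x\big\}.
$$
Consider the property
$$
|f(t,x)|\le\exp\Big(-\frac{(e\cdot x)^2}{c_0\delta}\Big)\quad\text{for all }x\in\Gamma'. \tag{$\mathcal H_t$}
$$
We claim that, for all sufficiently small $\delta$, $(\mathcal H_{t+\delta})$ implies $(\mathcal H_t)$ whenever $\delta\le t\le T-\delta$.

Let $x_0\in\Gamma'$, $\ell=e\cdot x_0/4$ and $\lambda=\ell^2/\delta$. Define
$$
u(s,y)=f(t+\delta s,x),\qquad x=e^{\delta sB}\big(x_0+\ell\Lambda_\delta(y-e)\big).
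$$
Then $u$ solves the equation of Lemma 4.1, and $F$ is supported where $x\in\omega$. As $\lambda\ge r^2/(16\delta)$, the norms in (a) are bounded by $C\lambda^C$. So (a) holds and $\lambda\ge L$ when $\delta$ is small.

Uniformly for $x_0\in\Gamma'$, $|s|\le1$ and $|y|\le L$, we have as $\delta\to0$
$$
\frac{e\cdot x}\ell=3+w+o(1),\qquad\frac{|\Pi x|}\ell\le2\varepsilon+o(1),\qquad\frac{|x|}\ell\le4N+L+1+o(1).
$$
If $w\ge0$, then $x\in\Gamma_\varepsilon(e)$, which gives (b). If $w\ge2$, then $x\in\Gamma'$ and $e\cdot x\ge\ell w$, so $(\mathcal H_{t+\delta})$ gives (c). The lemma yields $|f(t,x_0)|\le e^{-16\lambda/c_0}$, which is $(\mathcal H_t)$.

Now $(\mathcal H_T)$ holds for every $\delta$. Given $t\in(0,T)$, take $\delta=(T-t)/k$, iterate $k$ times, and let $k\to\infty$. We obtain $f(t)=0$ on $\Gamma'$. It remains to let $t\to0$, $r\to0$ and $N\to\infty$. $\square$

## 5. A Gaussian bound from the observation

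By duality, Theorem 2.4 follows from the next estimate.

**Proposition 5.1.** *Assume that $\omega\supset\{|\Pi x|<\varepsilon|x|\}$. For every $T>0$ there are $K,C>0$ such that all solutions of $\mathcal Lg=0$ satisfy*
$$
|g(T,x)|\le Ce^{K|x|^2}\|g\|_{L^2((0,T)\times\omega)}.
$$

*Proof.* Assume that the norm on the right is at most one, and set $r(x)=(1+|\Pi x|^2)^{1/2}$. By Lemma 3.1 on a small cylinder, there is $b\ge1$ such that
$$
|g(t,x)|\le C\quad\text{if }T/2\le t\le T\text{ and }|x-\Pi x|\ge b\,r(x). \tag{5.1}
$$
Define
$$
N(t,K)=\max\Big(1,\ \sup_xe^{-Kr(x)^2}|g(t,x)|\Big).
$$
Let $K$ be large, $\delta=K^{-1/2}$ and $T/2\le t\le T-\delta$. For $x''\in\operatorname{Ker}Q$, $r=r(x'')$ and a unit vector $e\in\operatorname{Ran}Q$, consider the entire function
$$
\phi(z)=g(t+\delta,x''+rze).
$$
By (3.2), the imaginary part of $z$ multiplies the modulus of the kernel in (3.3) by at most $e^{Cr^2/\delta}$ when $|z|\le3b$. Also by (3.2), since $K\delta^3=\delta$ is small,
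$$
\int E_\delta(y-m)\,e^{K|\Pi y|^2}dy\le C\exp\big(K(1+C\delta)|\Pi m|^2\big).
$$
Here $m=e^{\delta B}(x''+rz_1e)$, with $z_1=\operatorname{Re}z$, satisfies $\Pi m=x''+O(\delta r)$. As $1/\delta=K\delta$, we obtain
$$
|\phi(z)|\le C\,N(t,K)\,e^{K(1+C\delta)r^2}\qquad(|z|\le3b).
$$
Moreover, $|\phi|\le C$ on $[b,2b]$ by (5.1). The two-constants theorem gives $\theta\in(0,1)$, depending only on $b$, such that
$$
|\phi|\le C\,N(t,K)^{1-\theta}e^{(1-\theta)K(1+C\delta)r^2}\quad\text{on }[0,b].
$$
Together with (5.1), this shows that for all large $K$,
$$
N\big(t+K^{-1/2},(1-\theta/2)K\big)\le C\,N(t,K)^{1-\theta}.
$$

Take $K_j=(1-\theta/2)^{-j}K_0$, $t_0=T$ and $t_j=t_{j-1}-K_j^{-1/2}$. For $K_0$ large, all the $t_j$ exceed $T/2$. The numbers $N_j=N(t_j,K_j)$ are bounded, since $g$ is bounded for $t\ge T/2$, and they satisfy $N_{j-1}\le CN_j^{1-\theta}$. Iterating gives $N_0\le C^{1/\theta}$. $\square$

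## 6. Sufficient condition for the Kolmogorov equation

In this section $X=(x,v)$, $\mathcal L=\partial_t-v\partial_x-\partial_v^2$, and $\omega$ contains the cross of Theorem 2.2. The main point is that, given enough time, the rate $K$ in Proposition 5.1 can be made arbitrarily small.

**Proposition 6.1.** *For every $\eta>0$ there are $T,C>0$, depending only on $\varepsilon$ and $\eta$, such that every solution on $(-T-2,T)$ with $\|g\|_{L^2((-T-2,T)\times\omega)}\le1$ satisfies*
$$
|g(0,X)|\le Ce^{\eta|X|^2}.
$$

Let us first deduce the theorem.

*Proof of Theorem 2.2.* Let $S=2+4/\varepsilon$. For each $X$, the set
$$
J(X)=\{s\in[1,S]:\ |v|\le\tfrac\varepsilon2|x+sv|\}
$$
has measure at least one. If $s\in J(X)$ and $Y\notin\omega$, then $e^{sB}X$ and $Y$ lie in two fixed closed cones which meet only at the origin. Hence
$$
E_s(Y-e^{sB}X)\le Ce^{-c_1(|X|^2+|Y|^2)}.
$$
Take $T$ from Proposition 6.1 with $\eta=c_1/2$, and set $t_*=T+2+S$ and $T_\varepsilon=t_*+T$.

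Suppose that $\|g\|_{L^2((0,T_\varepsilon)\times\omega)}\le1$. Then $|g(t,Y)|\le Ce^{\eta|Y|^2}$ for $t_*-S\le t\le t_*$. Averaging (3.3) over $s\in J(X)$, we get
$$
|g(t_*,X)|\le\int_1^S\!\!\int_\omega E_s(Y-e^{sB}X)\,|g(t_*-s,Y)|\,dY\,ds+Ce^{-c_1|X|^2}.
$$
The semigroup is a contraction on $L^2$, so $\|g(T_\varepsilon)\|_{L^2}\le\|g(t_*)\|_{L^2}\le C$. This observability estimate gives null-controllability in time $T_\varepsilon$, and hence in all larger times. $\square$

*Proof of Proposition 6.1.* Set $p=\varepsilon/2$, $q=2/\varepsilon$ and
$$
\mathcal C=\{|v|\le p|x|\}\cup\{|v|\ge q|x|\}.
$$
We use the diffusion $X_s=(x_s,v_s)$ defined by $dx_s=v_s\,ds$ and $dv_s=\sqrt2\,d\beta_s$, where $\beta$ is a Brownian motion. If $u$ is smooth and $\sigma$ is a bounded stopping time before which $X_s$ remains bounded, Itô's formula gives
$$
u(0,X_0)=\mathbb E\Big[u(-\sigma,X_\sigma)+\int_0^\sigma\mathcal Lu(-s,X_s)\,ds\Big]. \tag{6.1}
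$$

▷ *Step 1: A priori bounds.* Let $T\ge1$. Apply Proposition 5.1 on intervals of length one, and then Lemma 3.1. We find $K,C$, depending only on $\varepsilon$, such that for $|t|\le T$,
$$
|g(t,X)|+|\nabla g(t,X)|\le\begin{cases}Ce^{K|X|^2}&\text{on }\mathbb R^2,\\ C&\text{on }\mathcal C.\end{cases} \tag{6.2}
$$
Choose $s_0\in(0,1)$ so small that $\frac14\Sigma_{s_0}^{-1}\ge(K+2)I$. For complex $s$ near $s_0$, the real part of $\frac14\Sigma_s^{-1}$ is at least $(K+1)I$. Formula (3.3), started at time $-s_0$, thus extends $g(\cdot,X)$ holomorphically. After increasing $K$, there is $\delta\in(0,1/2]$ such that
$$
|g(t,X)|\le Ce^{K|X|^2}\qquad(|\operatorname{Re}t|\le\delta,\ |\operatorname{Im}t|\le\delta). \tag{6.3}
$$
By (6.2) and the symmetry $X\mapsto-X$, it remains to estimate $g(0,X_0)$ in the two sectors
$$
S_\pm=\{\pm x>0,\ p|x|<v<q|x|\}.
$$

▷ *Step 2: The sector $S_-$.* As long as $X_s$ stays in $S_-$, we have $|x_s|\le e^{-ps}|x_0|$. Stop at time $T$ or at the exit from $S_-$, whichever comes first. Then (6.1) and (6.2) give
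$$
|g(0,X_0)|\le C+C\exp\big(K(1+q^2)e^{-2pT}x_0^2\big).
$$
This is the desired bound when $T$ is large.

From now on $X_0\in S_+$ and $R=x_0$. By (6.2) we may assume that $R$ is large. We write $U\lesssim V$ for $U\le CR^CV$, with $C$ independent of $g$ and $X_0$. We shall prove that $|g(0,X_0)|\lesssim1$.

▷ *Step 3: Filtering in time.* Fix $A\ge K(1+q^2)/\delta^2$, and set
$$
k(t)=\frac{\sin(AR^2t)}{\pi t}\,e^{-AR^2t^2},\qquad g^\flat(t,X)=\int_{-T}^Tk(t-t')\,g(t',X)\,dt'.
$$
Since $\|k\|_{L^1}\lesssim1$, the bounds (6.2) hold for $g^\flat$ at all times, with $\lesssim$ in place of $\le$. Moreover,
$$
\mathcal Lg^\flat=k(t+T)\,g(-T)-k(t-T)\,g(T). \tag{6.4}
$$
We claim that
$$
|g^\flat(0,X_0)-g(0,X_0)|\lesssim e^{K|X_0|^2-A\delta^2R^2}\le1. \tag{6.5}
$$
The part $|t'|\ge\delta$ of the integral obeys this bound by (6.2). On $[-\delta,\delta]$, indent the path below the origin and split the sine into two exponentials. Move one integral to the upper half of the boundary of the square in (6.3), and the other to the lower half. The residue at the origin contributes $g(0,X_0)$. On the new paths, $|e^{\pm iAR^2t'-AR^2t'^2}|\le e^{-A\delta^2R^2}$. This proves (6.5).

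▷ *Step 4: The Carleman estimate at a larger scale.* Set
$$
\alpha=\frac{p^2}{4q},\qquad\varepsilon_0=\frac{\alpha p^2}2,\qquad\varepsilon_1=\frac{\varepsilon_0}4.
$$
Let $x_\pm$, $\Omega$ and $\psi$ be given by Lemma 7.1 below, and $C_*$ by Lemma 7.2. Put
$$
K_1=1+K\max_{Y\in\Omega}|Y|^2,\qquad\tau_0=\frac1{2\sqrt{C_*}}.
$$
Choose $\mu\in(0,1)$ so small that, with $T_1=\sqrt{2K_1/\mu}$,
$$
\mu\le\min\Big(\varepsilon_1,\frac{\tau_0}2,\frac{\tau_0^2}{64K_1}\Big),\qquad C_*\mu(1+T_1)\le\frac14.
$$
Then choose $N\ge2$, and finally $T$, so that
$$
N^2\ge\max\Big(\frac A\mu,\frac{2\alpha q^2}{\varepsilon_0}\Big),\qquad\frac T4\ge\max\Big(1,T_1,\frac{\log N}p\Big),\qquad AT^2\ge4K_1N^2.
$$
None of these choices depends on $R$. Let $\lambda=N^2R^2$. Where $K|X|^2\le K_1\lambda$, (6.4) gives
$$
|\mathcal Lg^\flat|\lesssim1\ \text{ for }|t|\le T/2,\qquad|\mathcal Lg^\flat|\lesssim e^{K_1\lambda}\ \text{ for all }t. \tag{6.6}
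$$

Let $\chi$ be a cutoff supported in the interior of $\Omega$, equal to one on $\{x_-\le x\le x_+,\ px\le v\le qx\}$. For $|t_0|\le T/4$, define
$$
U(t,Y)=\chi(Y)\,g^\flat(t_0+t,NRY),\qquad W=e^{-\lambda(\psi+\mu t^2)}U.
$$
In these variables $\mathcal L$ becomes $\mathcal L_\lambda=\partial_t-v\partial_x-\lambda^{-1}\partial_v^2$. We estimate the three terms on the right of (7.3).

*The source.* The derivatives of $\chi$ are supported either in $\mathcal C$, where $\psi\ge0$, or where $\psi\ge K|Y|^2$. So (6.2) bounds the commutator, after multiplication by $e^{-\lambda\psi}$, by a power of $R$. For the remaining term we use (6.6), together with
$$
e^{-\lambda\mu t^2}\le e^{-K_1\lambda}e^{-\lambda\mu t^2/2}\qquad(|t|\ge T_1).
$$
We obtain $\|e^{-\lambda(\psi+\mu t^2)}\mathcal L_\lambda U\|\lesssim1$.

*The last term.* The same Gaussian bound gives
$$
C_*\mu\int(1+|t|)W^2\le\tfrac14\|W\|^2+CR^C.
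$$

*The time derivative.* The Fourier transform $\widehat k$ is the convolution of $\mathbb 1_{[-AR^2,AR^2]}$ with a centred Gaussian density of variance $2AR^2$. Multiplication by $e^{-\lambda\mu t^2}$ is a further convolution, of variance $2\lambda\mu$. Also $AR^2\le\lambda\mu$. For $|\tau|\ge\tau_0\lambda$, the Fourier transform of $W$ in $t$ therefore satisfies
$$
|\widehat W(\tau,Y)|\le Ce^{K_1\lambda}e^{-\tau^2/(32\lambda\mu)}\le Ce^{-\tau^2/(64\lambda\mu)}.
$$
By Plancherel's theorem, $C_*\lambda^{-2}\|\partial_tW\|^2\le\frac14\|W\|^2+C$.

Lemma 7.2 now gives $\|W\|\lesssim1$. Recall that $\psi\le\varepsilon_1$ for $x\le2$, and that $\mu\le\varepsilon_1$. Hence the $L^2$ norm of $g^\flat$ on
$$
(t_0-1,t_0)\times\big(S_+\cap\{NR/2\le x\le2NR\}\big)
$$
is $\lesssim e^{2\varepsilon_1\lambda}$. We combine this with the bound on $\mathcal C$, with (6.6), and with Lemma 3.1 on a small cylinder. The result is
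$$
|g^\flat(t_0,X)|\lesssim e^{\varepsilon_0N^2R^2/2}\qquad\big(|t_0|\le T/4,\ X\in S_+\cap\{x=NR\}\big). \tag{6.7}
$$

▷ *Step 5: Return to the scale $R$.* Let $\sigma$ be the exit time of $X_s$ from $S_+\cap\{x<NR\}$. In this region $dx_s\ge px_s\,ds$, so $\sigma\le(\log N)/p\le T/4$. The function
$$
Z=\exp(\alpha v^2-2\alpha^2qx^2)
$$
satisfies, in $S_+$,
$$
(v\partial_x+\partial_v^2)Z=\big(2\alpha-4\alpha^2v(qx-v)\big)Z\le2\alpha Z,\qquad e^{\varepsilon_0x^2}\le Z\le e^{\alpha q^2x^2}.
$$
Thus $e^{-2\alpha s}Z(X_s)$, stopped at $\sigma$, is a supermartingale, and
$$
\mathbb P(x_\sigma=NR)\le C\exp\big(\alpha q^2R^2-\varepsilon_0N^2R^2\big)\le Ce^{-\varepsilon_0N^2R^2/2}.
$$
Outside this event, $X_\sigma\in\mathcal C$. Applying (6.1) to $g^\flat$, with (6.6) and (6.7), we obtain $|g^\flat(0,X_0)|\lesssim1$. By (6.5), $|g(0,X_0)|\lesssim1$, and the proposition follows. $\square$

## 7. Appendix

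In the half-plane $v>0$ we use the coordinates $s=-x$ and $w=\frac23v^{3/2}$. In these coordinates,
$$
v^{-1}\mathcal L_\lambda=\partial_s+a(w)\partial_t-\lambda^{-1}\Big(\partial_w^2+\frac1{3w}\partial_w\Big),\qquad a=\frac1v. \tag{7.1}
$$
For a real function $\varphi(s,w)$, the pseudoconvexity expression of the one-dimensional heat operator is
$$
\mathcal B(\varphi)=\varphi_{ss}+4\varphi_w\varphi_{sw}+4(2\varphi_w^2+\varphi_s)\varphi_{ww}.
$$

### 7.1. The weight

**Lemma 7.1.** *Let $0<p<q$ and $K,\varepsilon_1>0$. There are $x_-\in(0,1/2)$, $x_+>2$, and a smooth function $\psi\ge0$ on*
$$
\Omega=\{x_-/2\le x\le2x_+,\ px/2\le v\le2qx\}
$$
*such that:*

- *$\mathcal B(-\psi)>0$ on $\Omega$;*
- *$\psi\le\varepsilon_1$ where $x\le2$;*
- *$\psi\ge K(x^2+v^2)$ where $x\le x_-$ or $x\ge x_+$.*

*Proof.* ▷ *Step 1: An exact complex phase.* Let $\kappa\ge1$ and $\nu\in(1,2)$. For $\zeta=\rho e^{i(\pi/4+\vartheta)}$, with $\rho>0$ and $0<\vartheta<\pi/4$, the relation
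$$
w=2\zeta\big(x-\kappa(e^{-i\pi/4}\zeta)^\nu\big) \tag{7.2}
$$
has the unique real solution
$$
x=\kappa\rho^\nu\,\frac{\sin(\pi/4+(\nu+1)\vartheta)}{\sin(\pi/4+\vartheta)},\qquad w=2\kappa\rho^{\nu+1}\frac{\sin(\nu\vartheta)}{\sin(\pi/4+\vartheta)}.
$$
The $\zeta$-derivative of the right side of (7.2) has non-zero imaginary part. So $\zeta\mapsto(x,w)$ is a local diffeomorphism.

The ratio $\kappa^{1/\nu}w/x^{1+1/\nu}$ depends only on $\vartheta$, and its derivative therefore does not vanish. It increases from $0$ to
$$
Z_\nu=\frac{2\sin(\nu\pi/4)}{\sin((\nu+2)\pi/4)^{1+1/\nu}},
$$
and $Z_\nu\to\infty$ as $\nu\to2$. Thus $\zeta$ is a smooth function of $(x,w)$ on
$$
\mathcal D=\{x>0,\ 0<w<Z_\nu\kappa^{-1/\nu}x^{1+1/\nu}\}.
$$

Let $\Psi$ be the value at this critical point $\zeta$ of
$$
\zeta w-\zeta^2x+\frac{2\kappa}{\nu+2}\zeta^2(e^{-i\pi/4}\zeta)^\nu.
$$
Then $\Psi_w=\zeta$ and $\Psi_s=\zeta^2$. By (7.2),
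$$
\psi_0:=\operatorname{Re}\Psi=\frac{(\nu+1)w\rho\cos(\pi/4+\vartheta)+\nu x\rho^2\sin2\vartheta}{\nu+2}>0.
$$
We have $\Psi_{ww}=\zeta_w$, $\Psi_{sw}=2\zeta\zeta_w$ and $\Psi_{ss}=4\zeta^2\zeta_w$. For $\varphi=-\psi_0$, this gives $2\varphi_w^2+\varphi_s=|\zeta|^2$ and
$$
\mathcal B(-\psi_0)=-4\operatorname{Re}\big[\zeta_w(\zeta^2-2\zeta\operatorname{Re}\zeta+|\zeta|^2)\big]=0.
$$

▷ *Step 2: Choice of the parameters.* We work in the sector $px/2\le v\le2qx$, where $w$ is comparable to $x^{3/2}$.

First choose $x_-$ so that $K(x^2+v^2)\le\varepsilon_1/4$ for $x\le x_-$.

By (7.2), $2\kappa\rho^{\nu+1}\le w+2\rho x$. So, on $\{x\le2\}$, $\rho\to0$ as $\kappa\to\infty$, uniformly in $\nu$. Choose $\kappa$ so that $\psi_0\le\varepsilon_1/2$ at every point of $\mathcal D$ in this part of the sector, for all $\nu\in(1,2)$.

For $x\ge x_-/2$, we have
$$
\kappa^{1/\nu}w/x^{1+1/\nu}\le C\kappa\,x^{1/2-1/\nu}\le C\kappa\,(x_-/2)^{-1/2}.
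$$
Choose $\nu$ so close to $2$ that the last quantity is less than $Z_\nu$. The part $x\ge x_-/2$ of the sector then lies in $\mathcal D$.

As $x\to\infty$ in the sector, the same ratio tends to zero. Hence $\vartheta\to0$ and $\rho\sim(x/\kappa)^{1/\nu}$, so that $\psi_0\ge cx^{3/2+1/\nu}$ for large $x$. This exponent exceeds $2$. We can thus choose $x_+$ so that $\psi_0\ge K(x^2+v^2)$ for $x\ge x_+$.

▷ *Step 3: Strict pseudoconvexity.* On the compact set $\Omega$,
$$
\frac d{d\delta}\mathcal B(-\psi_0+\delta e^{Lw})\Big|_{\delta=0}=\big(4|\zeta|^2L^2+O(L)\big)e^{Lw},
$$
which is positive for large $L$. The function $\psi=\psi_0+\varepsilon_1/2-\delta e^{Lw}$ has all the required properties when $\delta>0$ is small. $\square$

### 7.2. The Carleman estimate

**Lemma 7.2.** *Let $\Omega$ and $\psi$ be as in Lemma 7.1. There is $C_*\ge1$ such that the following holds for all $\lambda\ge C_*$ and $\mu\in(0,1)$. If $U(t,x,v)$ is real, smooth, bounded with all its derivatives, and supported for all $t$ in a fixed compact subset of the interior of $\Omega$, then $W=e^{-\lambda(\psi+\mu t^2)}U$ satisfies*
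$$
\|W\|^2\le C_*\Big(\lambda^{-1}\big\|e^{-\lambda(\psi+\mu t^2)}\mathcal L_\lambda U\big\|^2+\lambda^{-2}\|\partial_tW\|^2+\mu\int(1+|t|)W^2\Big). \tag{7.3}
$$
*Norms and integrals are taken over $\mathbb R\times\Omega$.*

*Proof.* We use the equivalent measure $dt\,ds\,dw$. Put
$$
\hbar=1/\lambda,\qquad\varphi=-\psi,\qquad\|W\|_1^2=\|W\|^2+\|\hbar W_w\|^2.
$$
By (7.1),
$$
\hbar v^{-1}e^{\lambda(\varphi-\mu t^2)}\mathcal L_\lambda U=\mathcal SW+\mathcal AW+\mathcal RW,\qquad\|\mathcal RW\|\le C\hbar\|W\|_1,
$$
where
$$
\mathcal S=-\hbar^2\partial_w^2-b,\qquad b=\varphi_w^2+\varphi_s-2\mu ta,
$$
$$
\mathcal A=\hbar(\mathcal Z+\varphi_{ww}),\qquad\mathcal Z=\partial_s+a\partial_t+2\varphi_w\partial_w.
$$
The operator $\mathcal S$ is symmetric and $\mathcal A$ is skew-symmetric. Integration by parts gives
$$
\frac2\hbar\langle\mathcal SW,\mathcal AW\rangle=\int4\varphi_{ww}(\hbar W_w)^2+2a'(\hbar W_w)(\hbar W_t)+(\mathcal Zb-\hbar^2\varphi_{wwww})W^2.
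$$
For $m=4\varphi_{ww}-c$, it also gives
$$
\langle\mathcal SW,mW\rangle=\int m(\hbar W_w)^2-\big(mb+\tfrac12\hbar^2m_{ww}\big)W^2.
$$
Now $\mathcal Zb+4\varphi_{ww}b=\mathcal B(\varphi)+O(\mu(1+|t|))$. Choose $c>0$ so small that $\mathcal B(\varphi)-c(\varphi_w^2+\varphi_s)\ge c$ on $\Omega$. Subtracting the two identities, we get for small $\hbar$
$$
\frac c2\|W\|_1^2\le\frac2\hbar\langle\mathcal SW,\mathcal AW\rangle-\langle\mathcal SW,mW\rangle+C\|\hbar W_t\|^2+C\mu\int(1+|t|)W^2.
$$
Finally,
$$
-\langle\mathcal SW,mW\rangle\le\hbar^{-1}\|\mathcal SW\|^2+C\hbar\|W\|^2.
$$
So the first two terms on the right are at most $\hbar^{-1}\|(\mathcal S+\mathcal A)W\|^2+C\hbar\|W\|^2$. For small $\hbar$, this last error and the contribution of $\mathcal R$ are absorbed on the left, and (7.3) follows. $\square$
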